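\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\begin{document}

\title{Optimal multi-headed cat states for quantum phase estimation under photon loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adding coherent components (heads) to an entangled cat state is known to improve phase estimation. This raises the question of how much can be gained from a given number of heads when photons are lost. We here answer it asymptotically, with the exact constant, for an interferometer with transmission $T$ in both arms and no external phase reference. Among all superpositions of $K$ two-mode coherent states, the best quantum Fisher information per photon is $\frac{T}{1-T}[1-(c_T+o(1))\ln K/K^2]$, where $c_T=4T^2$ for $T\ge1/2$ and $c_T=T/(1-T)$ for $T\le1/2$. It is achieved by equally spaced heads and photon counting, whereas cat states of the noon type stay a fixed fraction below the loss limit for every $K$. Moreover, we find the joint dependence on $K$ and the photon number $n$. The optimal $n$-photon precision is reached to second order if and only if $K\gg n^{1/4}\sqrt{\ln n}$.
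\end{abstract}

\maketitle

\section{Introduction}

A coherent state behaves much like a classical wave, but a superposition of a few coherent states can be strongly nonclassical. Discrete superpositions along a line or a circle approximate many useful states of light \cite{Szabo}. The number of components serves as a measure of nonclassicality and controls the cost of a class of classical simulations \cite{MA}. Lower bounds on the number needed to approximate a given state were recently derived from low-rank approximation theory \cite{CC}.

Such cat states are also resources for metrology. Joo {\it et al.} showed that an entangled coherent state can outperform a noon state in phase estimation \cite{Joo}. Lee, Lee, Nha, and Kaszlikowski placed a multi-headed cat state in one arm or the other and found further enhancement with more heads, also under small loss \cite{Lee15}. Later studies treated general states of this path-symmetric form \cite{Lee16}, relative phases between the heads \cite{Lee20}, the distance and weights of two heads \cite{LIK,Park}, and lossless circular cats with many heads \cite{ST}. Each of these concerns a particular family of states.

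There is also a general theory of lossy interferometry. With $N$ photons on average and transmission $T$ in both arms, the quantum Fisher information (QFI) cannot exceed $NT/(1-T)$ \cite{Knysh11,Escher11,DKG}, and squeezed light approaches this limit \cite{Caves,DBS}. Knysh {\it et al.} obtained the leading correction at a fixed photon number by mapping the optimization to a particle in a potential well \cite{Knysh11,Knysh14}. Matrix product states of low bond dimension were found to be nearly optimal \cite{JD13}. A squeezed state, however, is not a finite superposition of coherent states \cite{CC}. To our knowledge, it has remained open how closely $K$ heads can approach the limit, even in order of magnitude.

In this paper we optimize over all positions and weights of the $K$ heads. We prove that the smallest relative gap to the loss limit is asymptotically $c_T\ln K/K^2$, by giving an explicit state and measurement together with a matching bound on every $K$-headed state and every measurement. We further show that, at a fixed photon number, the restriction to $K$ heads adds two hard walls to the potential well of Refs.~\cite{Knysh11,Knysh14}.

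Section II introduces the states. In Sec.~III we state the results, derive the sensitivity of our state, and prove its optimality. We conclude in Sec.~IV. Four technical estimates are proved in the Appendices.

\section{Multi-headed cat state}

We call a state of the two arms a $K$-headed cat state if it has the form
\begin{equation}
|C\rangle=\sum_{r=1}^{K}w_r|\alpha_r\rangle_a|\beta_r\rangle_b
\label{cat}
\end{equation}
with arbitrary complex $w_r,\alpha_r,\beta_r$. Its component with $n$ photons in total is a superposition of at most $K$ SU(2) coherent states,
\begin{equation}
|\psi\rangle=\sum_{r=1}^{K}w'_r(\alpha_r\hat a^\dagger+\beta_r\hat b^\dagger)^n|0,0\rangle ,
\label{ncat}
\end{equation}
which we call a $K$-headed $n$-photon state. We use the operators $\hat J_x+i\hat J_y=\hat a^\dagger\hat b$ and $\hat J_z=(\hat a^\dagger\hat a-\hat b^\dagger\hat b)/2$.

Let $f$ be a smooth, real, even function with compact support in $(-\frac12,\frac12)$ and $\int f^2=1$. We define the {\it comb cat state} by
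\begin{equation}
|C_{\rm comb}\rangle\propto\sum_{r\in\mathbb Z}f\Big(\frac rK\Big)
\Big|\sqrt\nu\cos\Big(\frac\pi4+\frac{\pi r}{P}\Big)\Big\rangle_a
\Big|\sqrt\nu\sin\Big(\frac\pi4+\frac{\pi r}{P}\Big)\Big\rangle_b .
\label{comb}
\end{equation}
It has at most $K$ heads, which share the intensity $\nu$ between the arms in different ratios. It is proportional to $W(\hat J_y)|\sqrt{\nu/2}\rangle_a|\sqrt{\nu/2}\rangle_b$, where by Poisson summation
\begin{equation}
W(\mu)=\frac1K\sum_r f\Big(\frac rK\Big)e^{-2\pi ir\mu/P}
=\sum_{j\in\mathbb Z}\tilde f\Big(\frac{\mu-jP}{d}\Big),\qquad d=\frac{P}{2\pi K},
\label{W}
\end{equation}
and $\tilde f(q)=\int f(x)e^{-iqx}dx$. Its $n$-photon component is proportional to $W(\hat J_y)(\hat a^\dagger+\hat b^\dagger)^n|0,0\rangle$. The distribution of $\hat J_y$ is thus a comb of peaks with width $d$ and period $P$ under a binomial envelope. A smaller period sharpens the central peak but gives more weight to the side peaks.

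\section{Optimal phase estimation}

The probe undergoes the phase shift $e^{-i\phi\hat J_z}$ and passes a beam splitter of transmission $T$ in each arm. We fix $0<T<1$ and write $R=1-T$. As in the treatment of loss in Ref.~\cite{Lee15}, there is no external phase reference, so the input is averaged over a common phase \cite{JD12}. It then becomes a mixture of its $n$-photon components, on which our phase shift is equivalent to $e^{i\phi\hat b^\dagger\hat b}$. The phase uncertainty is bounded below by $1/\sqrt{F_Q}$, where $F_Q$ is the QFI of the output.

The QFI is convex and does not increase under parameter-independent channels. It has the variational forms \cite{Mac,FI,Escher12}
\begin{equation}
F_Q=\sup_{\hat O}\big[2\partial_\phi\langle\hat O\rangle-\langle\hat O^2\rangle\big]
=4\min_{\hat g}\|(\hat J_z-\hat g)\Psi\|^2 .
\label{var}
\end{equation}
Here $\hat O$ is an observable of the output, $\Psi$ is a purification of the output, and $\hat g$ is a Hermitian operator on the purifying system. The first form holds for any parameter. For a given $\hat O$, its bracket is also a lower bound on the classical Fisher information of measuring $\hat O$.

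Our main result concerns the supremum $F_K(N)$ of $F_Q$ over all states (\ref{cat}) with average total photon number $N$. As $K\to\infty$, uniformly in $N>0$,
\begin{equation}
\boxed{\;F_K(N)=\frac{NT}{R}\Big[1-\big(c_T+o(1)\big)\frac{\ln K}{K^2}\Big],\qquad
c_T=\begin{cases}4T^2,&T\ge\frac12,\\ T/R,&T\le\frac12.\end{cases}\;}
\label{main1}
\end{equation}

We derive it together with a finer result. For an $n$-photon state we define the {\it deficit} $\delta$ by $F_Q=(nT/R)(1-\delta)$, and we let $\delta(n,K)$ be its infimum over the states (\ref{ncat}). Let $\Lambda_n(L)$ be the minimum of
\begin{equation}
\mathcal E_n[u]=\int\Big[\frac TR\,u'(x)^2+\frac{4x^2}{n}u(x)^2\Big]dx
\end{equation}
over real normalized $u\in H^1(\mathbb R)$ that vanish for $|x|\ge L/2$. This is the ground energy of a harmonic oscillator in a box of length $L$. As $n\to\infty$ and $K\to\infty$ at arbitrary relative rates,
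\begin{equation}
\boxed{\;\delta(n,K)=\big(1+o(1)\big)\Lambda_n(L_K),\qquad L_K=\frac{\pi K}{\sqrt{\kappa\ln K}},\qquad
\kappa=\begin{cases}4TR,&T\ge\frac12,\\1,&T\le\frac12.\end{cases}\;}
\label{main2}
\end{equation}
Note that $c_T=\kappa T/R$.

The function $\Lambda_n$ is strictly decreasing, and rescaling $x$ gives
\begin{equation}
\Lambda_n(L)=n^{-1/2}\Lambda_1(Ln^{-1/4}),\qquad \Lambda_n(\lambda L)\ge\lambda^{-2}\Lambda_n(L)\quad(\lambda\ge1).
\label{scale}
\end{equation}
It is at least the box energy $\pi^2T/(RL^2)$ and is asymptotic to it for $L\ll n^{1/4}$. For $L\gg n^{1/4}$ it is asymptotic to the oscillator energy $2\sqrt{T/(Rn)}$, the correction found in Refs.~\cite{Knysh11,Knysh14}. Every $n$-photon state has the form (\ref{ncat}) with $K=n+1$. Equation (\ref{main2}) therefore implies that $\delta(n,K)$ is asymptotic to the unrestricted optimum if and only if $K/(n^{1/4}\sqrt{\ln n})\to\infty$.

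Below, $C$ and $c$ denote positive constants that are independent of $n$, $K$, and $N$.

\subsection{Noon-type cat states}

The extended entangled states of Ref.~\cite{Lee15}, and the states of Refs.~\cite{Joo,Lee16,Lee20}, have the form $|u\rangle_a|0\rangle_b+|0\rangle_a|u\rangle_b$. However many heads $|u\rangle$ has, each $n$-photon component is a noon state, which is Eq.~(\ref{ncat}) with only two heads. Its QFI is $n^2T^n$ \cite{Lee15}, so convexity gives
\begin{equation}
F_Q\le\frac{NT}{R}\max_{n\ge1}\,nRT^{n-1}.
\end{equation}
The maximum is less than one for every $T$. At the transmissions $T=0.9$ and $0.85$ considered in Ref.~\cite{Lee15}, it equals $0.9^9$ and $0.9\times0.85^5$, both below $0.4$. To approach the loss limit, the heads must therefore be arranged differently.

\subsection{Comb cat state}

Fix $f$ and two numbers $\kappa_1>\kappa_0>\kappa$. We consider the $n$-photon component of Eq.~(\ref{comb}) as $n,K\to\infty$ with
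\begin{equation}
P^2=(\kappa_1+o(1))\,n\ln K,\qquad L\equiv\frac{\pi K\sqrt n}{P}=O(n^{1/4}).
\label{regime}
\end{equation}
Let $\mu$ be the value of $\hat J_y$ before the loss, and let $j$ be the integer nearest to $\mu/P$. Appendix A shows that
\begin{align}
\frac n2-\langle\hat J_x\rangle&=(1+o(1))L^2\!\int x^2f^2,\qquad
\E(\mu-jP)^2=(1+o(1))\frac{n}{4L^2}\int f'^2,\label{mom}\\
\Pr(|j|\ge j_0)&\le K^{-2\kappa_1j_0^2+o(1)}\quad\text{for each fixed integer } j_0\ge0.\label{side}
\end{align}

We recombine the arms on a 50:50 beam splitter and count photons, so as to measure $\hat J_y$ at the operating point $\phi=0$. Equal losses commute with the beam splitter. The outcome $\mu'$ is thus obtained by keeping each of the $n/2\pm\mu$ photons independently with probability $T$. Given $\mu$, the noise $\mu'-T\mu$ is a sum of $n$ independent, bounded, centered variables with total variance $nTR/4$. For fixed $t\ge0$, Bernstein's inequality gives
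\begin{equation}
\Pr\big(|\mu'-T\mu|\ge tP\,\big|\,\mu\big)\le K^{-2\kappa_1t^2/(TR)+o(1)}.
\label{bern}
\end{equation}

We identify the peak from the outcome and subtract its center, as in the decoding of grid states \cite{GKP}. To this end we introduce the intervals
\begin{equation}
I_j=\Big\{v:\ j^2+\frac{(v-Tj)^2}{TR}\le\frac1{\kappa_0}\Big\}
=\Big\{v:\ \frac{v^2}{T}+\frac{(v-j)^2}{R}\le\frac1{\kappa_0}\Big\}.
\end{equation}
Only finitely many are nonempty, and they are disjoint. Indeed, for $T\le1/2$ only $I_0$ is nonempty. For $T>1/2$, suppose that $|v-j|\ge1/2$. If $|v|\ge1/2$, the second quadratic form is at least $1/(4T)+1/(4R)=1/\kappa$. If $|v|<1/2$, then $j\ne0$ and the form is at least $v^2/T+(1-|v|)^2/R$. This decreases for $|v|\le T$, so it is again at least $1/\kappa$. Hence $I_j\subset(j-\frac12,j+\frac12)$.

Let $p_e$ be the probability that $\mu'/P$ misses the interval of the true peak $j$. By Appendix A, $|\mu/P-j|\le K^{-1/2}$ except with a probability smaller than any power of $1/K$. For nonempty $I_j$ the exponents in Eqs.~(\ref{side}) and (\ref{bern}) add up to $-2\kappa_1/\kappa_0$, and for empty $I_j$ Eq.~(\ref{side}) alone suffices. Therefore
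\begin{equation}
p_e\le K^{-2\kappa_1/\kappa_0+o(1)}=o(K^{-2}).
\end{equation}

Choose a fixed, compactly supported Lipschitz function $\gamma$ with $\gamma(v)=v-Tj$ on a neighborhood of each nonempty $I_j$, and take
\begin{equation}
\hat O=\frac{2P}{R}\,\gamma(\hat J_y/P).
\label{O}
\end{equation}
We have $\partial_\phi\langle\hat O\rangle=\langle i[\hat J_z,\hat O]\rangle$. In the $\hat J_y$ basis, this commutator is the tridiagonal matrix $2\hat J_x/R$ with each entry multiplied by a difference quotient of $\gamma$. The quotient is bounded, and for large $P$ it equals one unless both indices lie outside $\bigcup_jPI_j$. The entries of $\hat J_x$ are $O(n)$, and any density matrix obeys $2|\rho_{\mu,\mu+1}|\le\rho_{\mu\mu}+\rho_{\mu+1,\mu+1}$. This gives the first of the relations
\begin{align}
\partial_\phi\langle\hat O\rangle&=\frac{2T}{R}\langle\hat J_x\rangle+O(np_e),\\
\langle\hat O^2\rangle&\le\frac4{R^2}\Big[\frac{nTR}{4}+T^2\,\E(\mu-jP)^2\Big]+O(P^2p_e),
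\end{align}
where $\langle\hat J_x\rangle$ refers to the input. The second holds because $\hat O$ takes the value $2(\mu'-TjP)/R$ except with probability $p_e$. Both error terms are $o(n/L^2)$. Inserting Eq.~(\ref{mom}), we obtain
\begin{equation}
2\partial_\phi\langle\hat O\rangle-\langle\hat O^2\rangle\ge\frac{nT}{R}
\Big\{1-(1+o(1))\Big[\frac{T}{RL^2}\int f'^2+\frac{4L^2}{n}\int x^2f^2\Big]\Big\}.
\label{ach}
\end{equation}

The square bracket is $\mathcal E_n[u]$ for $u(x)=f(x/L)/\sqrt L$. Along any subsequence on which $L_K/n^{1/4}$ has a finite limit $\lambda$, we choose $f$ close to the minimizer of $(T/R)\int f'^2+4\lambda^4\int x^2f^2$ and $\kappa_1$ close to $\kappa$. If $L_K/n^{1/4}\to\infty$, we use fewer heads so that the limit is a finite $\lambda$, and then let $\lambda$ grow. In both cases
\begin{equation}
\delta(n,K)\le(1+o(1))\Lambda_n(L_K).
\end{equation}

\subsection{Information in the lost photons}

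To bound all other states we turn to the environment. For an input $\sum_kc_k|k,n-k\rangle$, the joint state of the surviving ($S$) and lost ($E$) photons is
\begin{equation}
\Psi=\sum_{k,l_a,l_b}c_kA_k(l_a)A_{n-k}(l_b)\,|k-l_a,n-k-l_b\rangle_S|l_a,l_b\rangle_E,
\qquad A_k(l)=\sqrt{\tbinom klR^lT^{k-l}}.
\end{equation}
We write $m=k-n/2$, $l=l_a+l_b$, $y=(l_a-l_b)/2$, $s=\sqrt{nTR}/2$, and $\sigma=\sqrt{T/(4R)}$, and define
\begin{equation}
X=\frac m{\sqrt n},\qquad \xi=\frac{y-Rm}{s},\qquad\zeta=\frac{l-Rn}{2s},\qquad Y=\frac{y}{R\sqrt n}=X+\sigma\xi .
\end{equation}
These commuting observables are random variables in the state $\Psi$, and $Y$ and $\zeta$ belong to $E$ alone. Given $k$, the variables $\xi$ and $\zeta$ are normalized sums of $n$ independent bounded terms. They have mean zero, variance one, and covariance $2X/\sqrt n$. Their joint third moments are $O(n^{-1/2})$ and their fourth moments are bounded, uniformly in $k$.

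On $\Psi$ the output generator is $\hat J_z=m-y=(Ty-s\xi)/R$. Absorbing $Ty/R$ into $\hat g$ in Eq.~(\ref{var}), we find $F_Q=(nT/R)\min_{\hat g}\|(\xi-\hat g)\Psi\|^2$, that is,
\begin{equation}
\delta=\max_{\hat g}\big[2\,{\rm Re}\langle\hat g\Psi|\xi\Psi\rangle-\|\hat g\Psi\|^2\big].
\label{dual}
\end{equation}
If the loss rates of the arms are changed to $Re^{\pm\theta}$, then $\partial_\theta\Psi=\frac12\sqrt{nR/T}\,\xi\Psi$ at $\theta=0$. Thus $(nR/T)\delta$ is the QFI of the lost photons for the imbalance $\theta$. This identity is of the same type as the trade-off relation of Faist {\it et al.} \cite{Faist}. For $R>1/2$, further attenuation of the lost photons yields the same family with $R=1/2$. The deficits of one input state at two transmissions therefore obey
\begin{equation}
\delta_{1/2}\le(R/T)\,\delta_T\qquad(T<1/2).
\label{mono}
\end{equation}

Taking $\hat g=2Y\zeta/\sqrt n$ in Eq.~(\ref{dual}), and using $|X|\le\sqrt n/2$, gives the first of the bounds
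\begin{equation}
\delta\ge\frac{4\,\E X^2}{n}-\frac Cn,\qquad \delta\ge\frac{\sigma^2}{\E X^2+\sigma^2}.
\label{two}
\end{equation}
The second comes from the best multiple of $Y$. Together they give $\delta(n\delta+C)\ge c$. With $\epsilon=\sqrt\delta$, every state with $n\ge1$ thus satisfies
\begin{equation}
n^{-1/2}\le C\epsilon^2,\qquad \E X^2\le Cn\epsilon^2 .
\label{apriori}
\end{equation}

Equation (\ref{two}) also shows that truncation in photon number is not an efficient use of heads. A single-mode state with fewer than $K$ photons is a limit of $K$-headed cats \cite{MA}. If it is fed into one input port of the interferometer, then $\E X^2\le K$, and the deficit is at least $c/K$.

\subsection{Arbitrary cat states}

We now prove the lower bound in Eq.~(\ref{main2}). Take any sequence of states (\ref{ncat}) with $n,K\to\infty$. We may assume $\delta\le\Lambda_n(L_K)$, so that $\epsilon\to0$. Fix a small $\tau>0$, and let $p$ be the probability density of $X+\tau Z/\epsilon$, where $Z$ is an independent variable with the logistic density $1/[4\cosh^2(z/2)]$. From here on $C$ is independent of $\tau$, while $C_\tau$ and the $o(1)$ terms may depend on it.

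The density $p$ has two competing properties. First, its energy is bounded by the deficit (Appendix B),
\begin{equation}
\mathcal E_n[\sqrt p\,]\le(1+C\tau^2+o(1))\,\delta .
\label{energy}
\end{equation}
Second, it is confined by the number of heads (Appendices C and D). There is a set $\Omega\subset\mathbb R$ such that, far enough along the sequence,
\begin{equation}
\int_{\mathbb R\setminus\Omega}p\le C\tau,\qquad
|\Omega|\le L'\equiv\frac{1+o(1)}{1-\tau}L_\epsilon,\qquad
L_\epsilon\equiv\frac{\pi K}{\sqrt{\kappa\ln(1/\epsilon)}} .
\label{conf}
\end{equation}

Put $\beta=C\tau$, $u_0^2=\sqrt\beta/L'$, and $u=\max(\sqrt p-u_0,0)$. Then $\mathcal E_n[u]\le\mathcal E_n[\sqrt p\,]$. The set where $u>0$ has measure at most $L'+\beta/u_0^2=(1+\sqrt\beta)L'$, and $\|\sqrt p-u\|_2^2\le u_0^2L'+\beta=\sqrt\beta+\beta$. Symmetric decreasing rearrangement preserves the norm of $u$ and the measure of this set, and it increases neither $\int u'^2$ nor $\int x^2u^2$ \cite{LL}. Hence
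\begin{equation}
\mathcal E_n[\sqrt p\,]\ge\big[1-(\sqrt\beta+\beta)^{1/2}\big]^2\Lambda_n\big((1+\sqrt\beta)L'\big).
\end{equation}
Since $\tau$ is arbitrary, Eqs.~(\ref{scale}) and (\ref{energy}) give $\delta\ge(1-o(1))\Lambda_n(L_\epsilon)$.

It remains to replace $L_\epsilon$ by $L_K$. Where $\epsilon\le K^{-1+\tau}$, we have $L_\epsilon\le L_K/\sqrt{1-\tau}$ and so $\Lambda_n(L_\epsilon)\ge(1-\tau)\Lambda_n(L_K)$. Where $\epsilon>K^{-1+\tau}$, we have $L_K^2\Lambda_n(L_K)\ge L_K^2\epsilon^2\to\infty$, which forces $L_K/n^{1/4}\to\infty$. Then $\Lambda_n(L_\epsilon)\ge\Lambda_n(\infty)=(1-o(1))\Lambda_n(L_K)$. Letting $\tau\to0$ completes the proof of Eq.~(\ref{main2}).

\subsection{Phase-averaged state}

For a state (\ref{cat}) with photon-number distribution $p_n$, convexity gives
\begin{equation}
F_Q\le\sum_{n\ge1}p_n\frac{nT}{R}[1-\delta(n,K)]\le\frac{NT}{R}\Big[1-\inf_{n\ge1}\delta(n,K)\Big].
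\end{equation}
If $n$ stays bounded as $K\to\infty$, the deficit stays bounded away from zero by Eq.~(\ref{apriori}). If $n\to\infty$, Eq.~(\ref{main2}) applies, and $\Lambda_n(L_K)\ge\pi^2T/(RL_K^2)=c_T\ln K/K^2$. This proves the upper bound on $F_K(N)$ in Eq.~(\ref{main1}). By convexity it also holds for mixtures of $K$-headed cat states.

For the lower bound we take the state (\ref{comb}) with $\nu=\max(K^5,2N)$ and $P^2=\kappa_1\nu\ln K$. The observable (\ref{O}) does not depend on $n$, and the left side of Eq.~(\ref{ach}) is linear in the state, so we may average it over $n$. The weight of the $n$-photon component is proportional to a Poisson weight of mean $\nu$ times the normalization constant $\mathcal M_n$ of Appendix A. We have $\mathcal M_n\le C$ for all $n$.

For $|n-\nu|\le\nu^{2/3}$, condition (\ref{regime}) holds uniformly, $\mathcal M_n\ge c/K$, and $L^4/n\to0$. For the other $n$, the left side of Eq.~(\ref{ach}) is $O(n+P^2)$. By the Poisson tail bound, these $n$ contribute only $O(e^{-c\nu^{1/3}})$ to its average and to the average photon number $N'=(1+o(1))\nu$. Thus
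\begin{equation}
2\partial_\phi\langle\hat O\rangle-\langle\hat O^2\rangle\ge\frac{N'T}{R}\Big[1-(1+o(1))\frac{\kappa_1T}{R}\,\frac{\ln K}{K^2}\,\frac{\int f'^2}{\pi^2}\Big].
\label{final}
\end{equation}
We let $\kappa_1\to\kappa$ and $f\to\sqrt2\cos\pi x$, for which $\int f'^2=\pi^2$.

Finally, one more head $|0\rangle_a|0\rangle_b$ with a suitable weight lowers the average photon number from $N'$ to $N$. Since $\gamma(0)=0$, this rescales both sides of Eq.~(\ref{final}) by $N/N'$. The extra head does not change the asymptotics in $K$, and Eq.~(\ref{main1}) follows.

\section{Conclusion}

We have determined how the best phase sensitivity of a multi-headed cat state under loss depends on the number of heads. Cat states of the noon type stay a fixed fraction below the loss limit. A comb of heads with a cosine profile closes the gap as $c_T\ln K/K^2$ with photon counting, and no other arrangement or measurement improves the constant. The constant changes form at $T=1/2$, above which it pays to populate the side peaks and identify them from the counts. At a fixed photon number, a harmonic oscillator in a box describes the whole crossover to the unrestricted optimum.

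These results are asymptotic at fixed $T$, and we have not bounded the rate at which the $o(1)$ terms vanish. They concern local estimation. In particular, for small $N$ our state is a rare bright pulse superposed with the vacuum, so many repetitions are needed to exploit its Fisher information. Unequal losses, an external phase reference, and the exact optimum for small $K$ remain to be studied.

\appendix

\section{Peaks of the comb}

The state $(\hat a^\dagger+\hat b^\dagger)^n|0,0\rangle$ has the $\hat J_y$ distribution $B(\mu)=2^{-n}\binom{n}{n/2+\mu}$. We choose phases so that $\langle\mu+1|\hat J_x|\mu\rangle=\frac12\sqrt{(n/2-\mu)(n/2+\mu+1)}$. The comb then has amplitudes $W(\mu)\sqrt{B(\mu)/\mathcal M_n}$, with $\mathcal M_n=\sum_\mu BW^2\le\max W^2\le C$. The relation $(n/2+\mu+1)B(\mu+1)=(n/2-\mu)B(\mu)$ gives
\begin{equation}
\frac n2-\langle\hat J_x\rangle=\frac1{2\mathcal M_n}\sum_\mu B(\mu)\Big(\frac n2-\mu\Big)[W(\mu+1)-W(\mu)]^2 .
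\label{dir}
\end{equation}
By Stirling's formula, $B(\mu)=(1+o(1))\sqrt{2/(\pi n)}\,e^{-2\mu^2/n}$ for $|\mu|\le n^{2/3}$. The remaining values have total weight at most $2e^{-2n^{1/3}}$ and are negligible.

Consider the windows $|\mu-jP|\le d\sqrt K$. Since $\tilde f$ is a Schwartz function, $W$ and $d\cdot W'$ are smaller than any power of $1/K$ outside these windows. Within window $j$, the same is true of the sum of all terms of Eq.~(\ref{W}) other than the $j$th.

Under condition (\ref{regime}), $d=\sqrt n/(2L)\to\infty$ and $d\sqrt K=o(\sqrt n)$. In the central window $B$ is therefore asymptotically constant, and the sums are Riemann sums in $q=\mu/d$. Up to factors $1+o(1)$, this window contributes
\begin{equation}
\sqrt{\frac2{\pi n}}\,d\int\tilde f^2,\qquad
\sqrt{\frac2{\pi n}}\,d^3\int q^2\tilde f^2,\qquad
\sqrt{\frac2{\pi n}}\,\frac n{2d}\int\tilde f'^2
\end{equation}
to $\mathcal M_n$, to $\sum_\mu BW^2(\mu-jP)^2$, and to the sum in Eq.~(\ref{dir}), respectively. The contributions of a window $j\ne0$ are at most $C\exp[-2P^2(|j|-K^{-1/2})^2/n]$ times these. Hence $\mathcal M_n\ge c/L\ge c/K$, and Eq.~(\ref{side}) holds. Plancherel's theorem gives Eq.~(\ref{mom}).

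\section{Energy bound}

The first three derivatives of the logistic density are bounded by a constant times the density itself, so $|p^{(r)}|\le C(\epsilon/\tau)^rp$ for $r\le3$. Define $G_0=-\sigma p'/p$ and $G(x)=\E\,G_0(x+\tau Z/\epsilon)$. Then $|G^{(r)}|\le C_\tau\epsilon^{r+1}$ for $r=0,1,2$. In Eq.~(\ref{dual}) we take
\begin{equation}
\hat g=G(Y)+2Y\zeta/\sqrt n .
\end{equation}
Taylor expansion of $G(X+\sigma\xi)$ gives
\begin{equation}
\E[\xi G(Y)]=\sigma\E G'(X)+O(C_\tau\epsilon^3),\qquad \E G(Y)^2=\E G(X)^2+O(C_\tau\epsilon^3).
\end{equation}
For the cross term in $\hat g^2$, we use $\E[XG(X)\zeta]=0$ and $|YG(Y)-XG(X)|\le C_\tau(\epsilon+\epsilon^2|X|)|\xi|$. This term is at most $C_\tau(\epsilon+\epsilon^2\E|X|)/\sqrt n\le C_\tau\epsilon^3$ by Eq.~(\ref{apriori}). The terms that involve only $2Y\zeta/\sqrt n$ were evaluated in Eq.~(\ref{two}). Thus
\begin{equation}
\delta\ge\E[2\sigma G'(X)-G(X)^2]+\frac4n\E X^2-C_\tau\epsilon^3 .
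\end{equation}
By Jensen's inequality and integration by parts, the first term is at least
\begin{equation}
\int(2\sigma G_0'-G_0^2)\,p=\sigma^2\int\frac{p'^2}{p}=\frac TR\int\big[(\sqrt p\,)'\big]^2 .
\end{equation}
Moreover, $\frac4n(\int x^2p-\E X^2)=4\tau^2\E Z^2/(n\epsilon^2)\le C\tau^2\epsilon^2$ by Eq.~(\ref{apriori}). This proves Eq.~(\ref{energy}).

\section{Translation of the lost photons}

The density $p$ depends only on the input state and on the numbers $\epsilon$ and $\tau$. If $T<1/2$, we keep these fixed and replace $T$ by $1/2$ throughout Appendices C and D. By Eq.~(\ref{mono}), the deficit is then at most $C\epsilon^2$. In both cases Eq.~(\ref{apriori}) holds and $\kappa=4TR$.

Let $\hat g_*$ attain the maximum in Eq.~(\ref{dual}). Then $\hat g_*\Psi$ is the real orthogonal projection of $\xi\Psi$ onto the vectors $\hat g\Psi$, and $\|\hat g_*\Psi\|\le C\epsilon$. Expand $\Phi=(\xi-\hat g_*)\Psi$ in Schmidt bases of $\Psi=\sum_r\lambda_r|r\rangle_S|r\rangle_E$. Orthogonality means $\lambda_r\Phi_{rr'}+\lambda_{r'}\Phi^*_{r'r}=0$. Also, $\Phi_{rr'}=0$ when $\lambda_r=\lambda_{r'}=0$, because $\xi-\hat g_*$ is a sum of an operator on $S$ and one on $E$. The entries $h_{rr'}=-i\Phi_{rr'}/\lambda_{r'}$, defined for $\lambda_{r'}>0$, thus extend to a Hermitian operator $\hat h$ on $S$ with
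\begin{equation}
\xi\Psi=\hat g_*\Psi+i\hat h\Psi .
\label{split}
\end{equation}

We enlarge both spaces by letting all occupation numbers run over $\mathbb Z$. Let $\hat U_E$ be the unitary shift $(l_a,l_b)\to(l_a+1,l_b-1)$, which raises $y$ by one and preserves $l$. Let $\hat U_S$ be the opposite shift on $S$, so that $\hat U=\hat U_S\hat U_E$ preserves $k$. For $|m|\le n/4$ and $z=l_a-Rk$ with $|z|\le cn$,
\begin{equation}
\frac{A_k(l_a-1)}{A_k(l_a)}=\sqrt{\frac{Tl_a}{R(k-l_a+1)}}
=1+\frac{z}{nTR}+O\Big(\frac1n+\frac{z^2+|zm|}{n^2}\Big).
\end{equation}
The opposite shift changes the sign of the linear term, the same expansions hold in arm $b$, and $|z|>cn$ has exponentially small weight. On the normalized component of $\Psi$ with such a value of $m$, the operator $\hat U^{\pm1}$ therefore acts as $1\pm\xi/(2s)$, up to a vector of norm $O((1+|X|)/n)$.

To remove the other values of $m$, take a cutoff $0\le\chi(y)\le1$ with Lipschitz constant $O(1/n)$ that equals one for $|y|\le Rn/16$ and zero for $|y|\ge Rn/8$. By Eq.~(\ref{apriori}) and Chebyshev's inequality, $\|\Psi-\chi\Psi\|\le C\epsilon$. Components with $|m|>n/4$ are exponentially small within distance one of the support of $\chi$. Furthermore, $\|[\hat U,\chi]\|=O(1/n)$, and $\chi$ commutes with $\hat h$. Equations (\ref{apriori}) and (\ref{split}) now give, in norm,
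\begin{equation}
\hat U^{\pm1}\chi\Psi=\Big(1\pm\frac{i\hat h}{2s}\Big)\chi\Psi+O\Big(\frac\epsilon{\sqrt n}\Big).
\end{equation}
It follows that $\hat U_E^2\chi\Psi=\hat V\chi\Psi+O(\epsilon/\sqrt n)$, where
\begin{equation}
\hat V=\hat U_S^{-1}\Big(1+\frac{i\hat h}{2s}\Big)\Big(1-\frac{i\hat h}{2s}\Big)^{-1}\hat U_S^{-1}
\end{equation}
is a unitary on $S$. Since $\hat V$ commutes with $\hat U_E$, we can iterate this relation and then remove the cutoff. For every even integer $t$,
\begin{equation}
\|(\hat U_E^{\,t}-\hat V^{t/2})\Psi\|\le C\epsilon\,(1+|t|/\sqrt n).
\label{shift}
\end{equation}
A small deficit thus makes the state of the lost photons almost translation invariant in $y$.

\section{Confinement by the number of heads}

If the state (\ref{ncat}) loses $l$ photons, they lie in the span of the $K$ vectors $(\alpha_r\hat a_E^\dagger+\beta_r\hat b_E^\dagger)^l|0,0\rangle$. Let $\Pi_l$ be the projector onto this span, with $\Pi_l=0$ for $l\notin[0,n]$, and let $\Pi=\bigoplus_l\Pi_l$. Then ${\rm rank}\,\Pi_l\le K$ and $\Pi\Psi=\Psi$. By Eq.~(\ref{shift}),
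\begin{equation}
\|(1-\Pi)\hat U_E^{\,t}\Psi\|^2\le C\epsilon^2(1+t^2/n)\qquad(t\text{ even}).
\label{leak}
\end{equation}

{\it Gaussian approximation.} Let $\G_s$ be the centered normal density of variance $s^2$. For $|m|\le n/4$ and $|z|\le n^{3/5}$, Stirling's formula gives $A_k(l_a)^2=\G_{\sqrt{kTR}}(z)[1+O(n^{-1/2}+|z|^3/n^2)]$, and the tails are negligible. The amplitudes therefore differ by $O(n^{-1/2})$ in norm. Changing the variance to $nTR/2$ adds an error $O(|m|/n)$. For $|m|>n/4$ the total error is $O(|m|/n)$ trivially. By Eq.~(\ref{apriori}), replacing
\begin{equation}
A_k(l_a)A_{n-k}(l_b)\ \longrightarrow\ \sqrt{\G_{2s}(l-Rn)\,\G_s(y-Rm)}
\end{equation}
changes $\Psi$ by $O(\epsilon)$ in norm, so Eq.~(\ref{leak}) is preserved. In the sector $l$, where $y\in\mathbb Z+l/2$, the lost photons are then described by $\G_{2s}(l-Rn)$ times the positive operator
\begin{equation}
\omega_s(y,y')=\sum_{m-m'=y-y'}c_{m+n/2}\,c^*_{m'+n/2}\sqrt{\G_s(y-Rm)\,\G_s(y'-Rm')}.
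\end{equation}

{\it Averaging over translations.} Put $s'=s/\sqrt\tau$ and $w^2=s'^2-s^2$. We sum Eq.~(\ref{leak}) over even $t$ with weights $2\G_w(t)$. Since $\sum_l\G_{2s}(l-Rn)\to1$, at least one sector satisfies
\begin{equation}
{\rm Tr}[(1-\Pi_l)\bar\omega]\le C_\tau\epsilon^2,\qquad
\bar\omega=\sum_{t\ \rm even}2\G_w(t)\,\hat U_E^{\,t}\omega_s\hat U_E^{-t}.
\end{equation}
We fix this $l$. The identity $\sqrt{\G_s(v)\G_s(v')}=e^{-(v-v')^2/(8s^2)}\G_s(\frac{v+v'}2)$ and Poisson summation give
\begin{equation}
\sum_{t\ \rm even}2\G_w(t)\sqrt{\G_s(v-t)\G_s(v'-t)}
=e^{-(1-\tau)(v-v')^2/(8s^2)}\sqrt{\G_{s'}(v)\G_{s'}(v')},
\end{equation}
up to a relative error that is exponentially small in $n$, uniformly in $v,v'$. The absolute values of all terms in all entries of $\omega_{s'}$ sum to at most $C_\tau n^{3/2}$, so the resulting error in trace norm is also exponentially small.

With $v=y-Rm$ and $v'=y'-Rm'$ we have $v-v'=T(y-y')$. Up to this error, therefore, $\bar\omega(y,y')=e^{-\vartheta^2(y-y')^2/2}\omega_{s'}(y,y')$, where $\vartheta^2=(1-\tau)T/(nR)$. This is a Gaussian dephasing of a positive operator, and so
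\begin{equation}
\int d\theta\,\G_\vartheta(\theta)\,{\rm Tr}\big[(1-\Pi_l)e^{i\theta y}\omega_{s'}e^{-i\theta y}\big]\le C_\tau\epsilon^2 .
\end{equation}
Set $\Theta=2\vartheta\sqrt{(1-\tau)\ln(1/\epsilon)}$, which tends to zero by Eq.~(\ref{apriori}). The integrand is nonnegative, and $\G_\vartheta(\theta)\ge\epsilon^{2-2\tau}/(\sqrt{2\pi}\,\vartheta)$ for $|\theta|\le\Theta$. Hence
\begin{equation}
\varrho=\frac1{2\Theta}\int_{-\Theta}^{\Theta}d\theta\,e^{i\theta y}\omega_{s'}e^{-i\theta y}
\quad\text{satisfies}\quad{\rm Tr}[(1-\Pi_l)\varrho]\le C_\tau\epsilon^{2\tau}\to0 .
\label{rho}
\end{equation}

{\it Counting.} The diagonal part $D$ of $\varrho$ has the entries $q(y)=\sum_m|c_{m+n/2}|^2\G_{s'}(y-Rm)>0$, whose sum tends to one. Extending the integral in Eq.~(\ref{rho}) to $[-\pi,\pi]$ shows that $\varrho\le(\pi/\Theta)D$. The unit vectors $|e_y\rangle=\varrho^{1/2}|y\rangle/\sqrt{q(y)}$ thus obey
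\begin{equation}
\varrho=\sum_yq(y)|e_y\rangle\langle e_y|,\qquad
\Big\|\sum_y|e_y\rangle\langle e_y|\Big\|=\|D^{-1/2}\varrho D^{-1/2}\|\le\frac\pi\Theta .
\end{equation}
The numbers $\langle e_y|\Pi_l|e_y\rangle$ lie in $[0,1]$ and sum to at most $\pi K/\Theta$. Consequently ${\rm Tr}[\Pi_l\varrho]$ is at most the sum of the $\lceil\pi K/\Theta\rceil$ largest values of $q(y)$. By Eq.~(\ref{rho}), that sum tends to one.

Regarded as a function on the real line, $q$ is a probability density with $\|q'\|_1\le C/\sqrt n$. It therefore has mass $1-o(1)$ on the unit intervals centered at those points. The rescaled density $p_0(x)=R\sqrt n\,q(R\sqrt n\,x)$ then has mass $1-o(1)$ on a set $\Omega$ of measure
\begin{equation}
\frac{\lceil\pi K/\Theta\rceil}{R\sqrt n}=\frac{1+o(1)}{1-\tau}\,\frac{\pi K}{\sqrt{4TR\ln(1/\epsilon)}} .
\end{equation}

{\it Comparison with $p$.} By Eq.~(\ref{shift}), the distributions of $y$ and $y+t$ differ by at most $C\epsilon(1+|t|/\sqrt n)$ in total variation for even $t$. Add to $y=Rm+s\xi$ an independent normal variable of variance $w^2$. The central limit theorem for $\xi$ holds uniformly in $k$, so the density of the sum is within $o(1)$ of $q$ in $L^1$. Using the bound on $\|q'\|_1$ for the remaining real shifts, we obtain, uniformly in $x$,
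\begin{equation}
\|p_0(\cdot-x)-p_0\|_1\le C\epsilon|x|+o(1).
\end{equation}
Now $p_0$ is the density of $X$ plus an independent normal variable of variance $\sigma^2/\tau$. Averaging over $x=\tau Z/\epsilon$ thus gives $\|p*\G_{\sigma/\sqrt\tau}-p_0\|_1\le C\tau+o(1)$. Finally, $\|p*\G_{\sigma/\sqrt\tau}-p\|_1\le C_\tau\|p'\|_1\le C_\tau\epsilon\to0$. Hence $\|p-p_0\|_1\le C\tau+o(1)$, which proves Eq.~(\ref{conf}).

\end{document}
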